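\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\Hy}{{\bf H}^3}
\newcommand{\Ch}{\hat{\bf C}}
\newcommand{\hull}{\mathcal H}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\qed}{\nobreak\hskip 2pt \vrule height 5pt width 5pt depth 0pt}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}
\title{Geometric Finiteness and Uniqueness for Maximally Parabolic Groups:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $G\subset PSL(2,{\bf C})$ be a Kleinian group which is finitely generated, torsion free and non-elementary, and whose regular set $\Omega$ is not empty. The number of rank 1 cusps of $\Hy/G$ is bounded by an integer $b(G)$ depending only on the abstract group. When the bound is attained, $G$ is said to be {\it maximally parabolic}. We give short proofs of the three main theorems of Keen, Maskit and Series \cite{KMS} on these groups. They are summarised here and stated in full in sections 3 and 4.

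\head{Theorem I.} {\sl The regular set of a maximally parabolic group is a disjoint union of round discs.}

\head{Theorem II.} {\sl Maximal parabolicity implies geometric finiteness.}

\head{Theorem III.} {\sl Every type preserving isomorphism between maximally parabolic groups is conjugation by a M\"obius transformation, which may reverse orientation.}

\medskip
The preprint version of \cite{KMS} proves theorem III for pinched function groups, using Susskind's intersection theorem \cite{Su} and Marden's isomorphism theorem \cite{Mar}. The unrestricted statement is also known. For instance, given theorems I and II, it is a case of a theorem of Frigerio \cite{Fr}. His proof combines Floyd's boundary map \cite{Fl}, a lemma of Otal quoted from the journal version of \cite{KMS}, the Marden--Maskit theorem \cite{MM}, and Mostow--Prasad rigidity. One may instead combine Tukia's boundary map \cite{Tu} with the rigidity of Schottky sets \cite{BKM}. Each of these routes ends by invoking a general rigidity theorem.

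Our proof invokes none. It also uses no quasiconformal maps, and no homeomorphism between the two manifolds or their limit sets. Normalise both circle packings to fill the unit disc. The isomorphism determines a M\"obius map $m_n$ from each circle $C_n$ of the first packing to a circle of the second. Adding up a coboundary over a triangulation of the convex hull, we find that
\[
\sum_{n\ge1}\oint_{C_n}m_n(z)\,d\bar z=\oint_{|z|=1}z\,d\bar z .
\]
For the radii this gives $\sum r_nr_n'\ge1$, while comparing areas gives $\sum r_n^2\le 1$ and $\sum r_n'^{\,2}\le1$. Theorem III is then the case of equality in the Cauchy--Schwarz inequality.

For theorems I and II we begin as in \cite{KMS}, whose method goes back to Maskit and Swarup \cite{MS}: a compact core is bounded by pairs of pants with Fuchsian groups. A single separation argument then traps the convex hull and gives both theorems at once. The connectedness statement in section 4 is Otal's lemma, which we reprove. Lemma 5.1 adapts the classical area argument for Poincar\'e series, and the use of Cauchy--Schwarz on radii is familiar from Rodin and Sullivan \cite{RS}. The identity above is close in spirit to Kajino's Dirichlet forms on circle packings, for which the coordinate functions are harmonic \cite{Ka}. We do not know of an earlier use of it to prove rigidity.

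Section 1 collects the standard facts that we use, and section 2 counts cusps. Theorems I and II are proved in section 3. Section 4 matches the circles of the two packings, and section 5 completes the proof of theorem III.

\section{Preliminaries}

\noindent{\bf 1.1. Basics.}
\medskip

\noindent
The hypotheses of the opening sentence apply to $G$ and $G'$ throughout. We write $\Lambda$ for the limit set of $G$, $\hull\subset\Hy$ for its convex hull, and $N_R(\cdot)$ for a closed $R$-neighbourhood in $\Hy$. A {\it parabolic point} is the fixed point of a parabolic element. Its stabiliser is free abelian of rank 1 or 2, and we call this the rank of the point. If parabolic points exist, they are dense in $\Lambda$.

Choose pairwise disjoint closed horoballs $B_p$ at the parabolic points, with $gB_p=B_{gp}$ for $g\in G$. By shrinking them we can make them miss any given compact set.

\head{1.2. Cores and convex hulls.}
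\medskip

\noindent
Let $M=\Hy/G$ and $M_0=(\Hy-\bigcup\inter B_p)/G$. The boundary of $M_0$ consists of finitely many cylinders and tori, one for each cusp of rank 1 or 2 respectively. Apart from textbook material, we quote only the following two results. Both hold for any choice of the horoballs.

\begin{itemize}
\item[(A)] {\it The relative core theorem} \cite{McC}. There is a compact irreducible 3-manifold $K\subset M_0$, whose inclusion is a homotopy equivalence, which contains each torus of $\partial M_0$ and meets each cylinder of $\partial M_0$ in one essential annulus.
\item[(B)] {\it The equivalence of two definitions} \cite{Mar,Bow}. The group $G$ is geometrically finite, meaning that it has a finite sided convex fundamental polyhedron, if and only if $\hull-\bigcup\inter B_p$ is compact modulo $G$.
\end{itemize}

\head{1.3. Pants groups.}
\medskip

\noindent
A {\it pants group} is a subgroup $F\subset G$ generated by parabolics $h_1,h_2,h_3$ such that $h_1h_2h_3=1$ and $h_1,h_2$ do not commute. After a conjugation, $h_1(z)=z+2$ and $h_2(z)=z/(cz+1)$ with $c\ne0$. The trace $2+2c$ of $h_1h_2$ is $\pm2$, so $c=-2$. Thus all such triples are conjugate in $PSL(2,{\bf C})$, and $F$ is conjugate to the level 2 congruence subgroup of the modular group.

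In particular the limit set of $F$ is a circle $C$, spanning a hyperbolic plane $P$, and $P/F$ is a triply punctured sphere whose punctures correspond to $h_1,h_2,h_3$.

\head{Lemma 1.1.} {\sl Let $F$, $C$ and $P$ be as above.
\begin{itemize}
\item[(a)] The stabiliser of $C$ in $G$ is $F$.
\item[(b)] If the horoballs are small enough, $P$ meets $B_p$ only when $p$ is a parabolic point of $F$.
\item[(c)] If $L\subset\Hy$ is compact, the elements $g\in G$ for which $gL$ meets $P$ form finitely many cosets $Fg$.
\end{itemize}}

\noindent{\bf Proof.} The stabiliser of $C$ acts freely and discontinuously on $P$. The quotient surface is covered by $P/F$, with a degree which is finite by area and divides $\chi(P/F)=-1$. This proves (a).

There is a compact set $L_0$ such that $P$ is covered by $FL_0$ and the horoballs at the parabolic points of $F$. Shrinking all the horoballs until they miss $L_0$ gives (b). For (c), first make the horoballs miss $L$, and then choose $L_0$. If $gL$ meets $P$, it meets $FL_0$, and only finitely many translates of $L$ meet $L_0$. \qed

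\section{The boundary characteristic}

The {\it boundary characteristic} $b(G)$ of \cite{KMS} counts the curves in a pants decomposition of the non-toral boundary of a core. Hence
\[
b(G)=-\tfrac32\chi(\partial K)=-3\chi(K).
\]
This depends only on the abstract group, because $K$ is aspherical. The group $G$ is {\it maximally parabolic} if it has $b(G)$ orbits of rank 1 parabolic points.

\head{Lemma 2.1.} {\sl The number $k$ of rank 1 cusps is at most $b(G)$. If $k=b(G)$, every component $S$ of the frontier of $K$ in $M_0$ is a pair of pants.}

\head{Proof.} We first recall why $\chi(S)<0$. The cusp annuli are essential and represent non-conjugate maximal parabolic subgroups. So $S$ is neither a disc nor an annulus joining different cusps. In any other case with $\chi(S)\ge0$, the component of $\partial K$ containing $S$ is a sphere, a compressible torus, or an incompressible torus which is not a cusp torus but is homotopic into one. The irreducible manifold $K$ is then a ball, a solid torus or $T^2\times I$ (see \cite{He}). This is impossible as $G$ is not abelian.

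If $S$ has genus $\gamma$ and $n$ boundary curves, it follows that $-3\chi(S)-n=6\gamma-6+2n\ge0$, with equality only for a pair of pants. The sum of these numbers over all $S$ is $-3\chi(\partial K)-2k=2b(G)-2k$. \qed

\section{Proofs of theorems I and II}

\noindent{\bf Theorem I.} {\sl If $G$ is maximally parabolic, each component of $\Omega$ is a round disc whose stabiliser is a pants group, and $\Omega/G$ consists of finitely many triply punctured spheres. Each rank 1 parabolic point lies on the boundaries of exactly two of the discs. These are tangent there, so the point is doubly cusped.}

\head{Theorem II.} {\sl If $G$ is maximally parabolic, then it is geometrically finite.}

\head{Proof of both theorems.} Enlarge $K$ by adding the geodesic rays which run straight out the cusps from the points of $K\cap\partial M_0$. Let $A\subset\Hy$ be the preimage of the resulting submanifold of $M$. It is closed and $G$-invariant, and it is connected because $K$ carries $\pi_1(M)$.

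By lemma 2.1, each component $Q$ of $\partial A$ covers a pair of pants with three cusp ends attached. Its stabiliser $F_Q$ is therefore generated by elements $h_1,h_2,h_3$ with product 1, each of which generates the stabiliser of a rank 1 point. If $h_1$ and $h_2$ commuted, we would have $h_2=h_1^{\pm1}$, and $h_3$ would be $1$ or $h_1^{-2}$, which it is not. So $F_Q$ is a pants group, and its parabolic points have rank 1 in $G$. Let $C_Q\subset\Lambda$ and $P_Q\subset\hull$ be its circle and plane.

Modulo $F_Q$, the surface $Q$ consists of a compact set and rays from that set to points of $C_Q$. Distance to $P_Q$ does not increase along these rays, so it is bounded on $Q$. In the same way, distance to $\hull$ is bounded on $A$. There are finitely many orbits of surfaces $Q$, so we can fix $R$ with $A\subset N_R(\hull)$ and $Q\subset N_R(P_Q)$ for all $Q$. Put
\[
W=A\cup\bigcup_Q N_R(P_Q).
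\]
Then $W\subset N_R(\hull)$. Also $W-\bigcup\inter B_p$ is compact modulo $G$, because $K$ is compact and each $P_Q/F_Q$ is compact outside any neighbourhood of its cusps.

Let $\mathcal D$ be the family of open round discs which lie in $\Omega$ and are bounded by some $C_Q$. Each of them is a component of $\Omega$.

\smallskip
{\it We claim that each point $x\in\Hy-W$ lies in the open half space over a disc of $\mathcal D$.}
\smallskip

A path from $x$ to $A$ first meets $A$ in some $Q$. This $Q$ separates $x$ from the connected set $\inter A$, since otherwise a loop in $\Hy$ would cross the properly embedded surface $Q$ exactly once. Let $U$ be the component of $\Hy-N_R(P_Q)$ containing $x$, and let $D$ be the open disc bounded by $C_Q$ on the same side. As $U$ misses $Q$, it misses $\inter A$, which contains an orbit of $G$. But $U\cup D$ is a neighbourhood of $D$ in $\Hy\cup\Ch$. Hence $D\subset\Omega$, and the claim is proved.

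Let $E$ be the convex set obtained from $\Hy$ by removing the open half spaces over all the discs of $\mathcal D$. By the claim,
\[
\hull\subset E\subset W\subset N_R(\hull).
\]
The inclusion $\hull\subset W$ and (B) give theorem II.

If $\xi\in\Ch$ lies in no disc of $\mathcal D$, a ray from a point of $E$ to $\xi$ stays in $E$. It thus stays within $R$ of $\hull$, and so $\xi\in\Lambda$. Therefore $\mathcal D$ is the set of all components of $\Omega$, and $\hull=E$. The discs fall into finitely many orbits, and by lemma 1.1(a) their stabilisers are groups $F_Q$.

Finally, put a rank 1 point at $\infty$, with stabiliser generated by $z\mapsto z+1$. The set $\hull\cap\partial B_\infty$ is compact modulo this translation, and it contains a point vertically above each finite limit point. So $\Lambda-\{\infty\}$ lies in a horizontal strip. The components of $\Omega$ containing the two sides of the strip are round, so they are two disjoint half planes. There is no room for a third. \qed

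\section{Peripheral circles}

We now turn to uniqueness.

\head{Theorem III.} {\sl Let $\phi\colon G\to G'$ be an isomorphism of maximally parabolic groups such that $\phi$ and $\phi^{-1}$ both take parabolics to parabolics. Then $\phi$ is conjugation by a conformal or anticonformal M\"obius transformation.}

\medskip
We mark objects belonging to $G'$ with a prime. Two parabolics commute exactly when they have the same fixed point. So $\phi$ induces an equivariant, rank preserving bijection $p\mapsto p'$ of parabolic points.

Let $D$ be a component of $\Omega$, with stabiliser $F_D$. Both $F_D$ and $\phi(F_D)$ are pants groups. By section 1.3 there is $m_D\in PSL(2,{\bf C})$ with $\phi(h)=m_Dhm_D^{-1}$ for all $h\in F_D$. It sends each parabolic point $p$ of $F_D$ to $p'$. It is therefore unique, and
\begin{equation}\label{equiv}
m_{gD}=\phi(g)\,m_D\,g^{-1}\qquad(g\in G).
\end{equation}
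If $\Lambda$ is a circle, then $G=F_D$ by lemma 1.1(a), and the theorem is proved. From now on we exclude this case. The boundaries of two distinct components of $\Omega$ then share at most one point.

\head{Proposition 4.1.} {\sl For each component $D$ of $\Omega$, the circle $m_D(\partial D)$ bounds a component of $\Omega'$.}

\head{Proof.} Write $F=F_D$, $C=\partial D$ and $C'=m_D(C)$, and let $P'$ be the plane spanned by $C'$. Choose horoballs $B'_{p'}$ for $G'$ so that lemma 1.1(b) holds for $\phi(F)$. If $p\notin C$ is a parabolic point of $G$, then $B'_{p'}$ misses $P'$. Let $\sigma(p)=\pm1$ record the side of $P'$ on which it lies. It is enough to show that $\sigma$ is constant. Indeed, the parabolic points of $G'$, and hence all of $\Lambda'$, then lie in one closed disc bounded by $C'\subset\Lambda'$.

Choose a continuous $\phi$-equivariant map $f\colon\Hy\to\Hy$ with $f(B_p)\subset B'_{p'}$ for all $p$. Such a map can be built one orbit of cells at a time, since $G$ acts freely and both $\Hy$ and the horoballs are contractible. Put $Z=\hull\cap f^{-1}(P')$.

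By theorem II, $\hull$ is covered by the horoballs and the translates $gL$ of a compact set $L$. If $B_p$ meets $Z$, then $p\in C$. If $gL$ meets $Z$, then $\phi(g)f(L)$ meets $P'$, so by lemma 1.1(c) the element $g$ lies in one of finitely many cosets $Fg_i$. Thus $Z$ is covered by the $F$-orbit of a compact set and by disjoint horoballs based on $C$. It follows that $Z$ accumulates on $\Ch$ only at points of $C$.

Each $x\in\Lambda-C$ therefore lies in an open round disc $V_x$, disjoint from $C$, such that the half space over $V_x$ misses $Z$. If $p,q\in V_x$ are parabolic points, the geodesic joining them lies in that half space and in $\hull$. Its image under $f$ joins $B'_{p'}$ to $B'_{q'}$ without meeting $P'$, so $\sigma(p)=\sigma(q)$. By density, $\sigma$ extends to a function on $\Lambda-C$ which is constant on each $V_x\cap\Lambda$.

For each component $\Delta\ne D$ of $\Omega$, the set $\partial\Delta-C$ is connected, so $\sigma$ has a single value there. Extend $\sigma$ over $\Delta$ by this value. Any $\Delta$ which meets $V_x$ has a boundary point in $V_x$, so the extension is constant on $V_x$. We now have a locally constant function on the disc $\Ch-\overline D$, and it must be constant. \qed

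\section{An area identity and uniqueness}

List the components of $\Omega$ as $D_0,D_1,\ldots$, with circles $C_n$, planes $P_n$ and maps $m_n=m_{D_n}$. Conjugate $G$ so that $D_0$ is the exterior of the unit circle, and conjugate $G'$ so that $m_0$ is the identity. By proposition 4.1, one side of the unit circle is a component of $\Omega'$. Reflection in this circle commutes with $F_{D_0}$. Conjugating $G'$ by it if necessary, we may assume that $D_0$ is a component of $\Omega'$, still with $m_0$ the identity.

Both limit sets now lie in the closed unit disc, and we must show that $\phi$ is the identity. Let $X$ be the set of rank 1 parabolic points of $G$.

\head{Lemma 5.1.} {\sl If $p,q\in X$, then $\sum_{g\in G}|gp-gq|^2<\infty$. The same holds for $G'$.}

\head{Proof.} We may assume $p\ne q$. In any M\"obius coordinate $w$ with $w(p)=\infty$ and $w(q)=0$, the measure
\[
\mu_{p,q}=\frac{|p-q|^2\,dx\,dy}{|z-p|^2\,|z-q|^2}
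\]
is $|w|^{-2}$ times area. Hence $g_*\mu_{p,q}=\mu_{gp,gq}$. Take a closed disc $V\subset\Omega\cap{\bf C}$ whose translates are disjoint. As $V$ and $\Lambda$ are bounded, there is $\kappa>0$ such that, for all $g\in G$,
\[
\kappa\,|gp-gq|^2\le\mu_{gp,gq}(V)=\mu_{p,q}(g^{-1}V).
\]
So it suffices to show that $\mu_{p,q}(GV)$ is finite.

In the coordinate $w$, the two components tangent at $p$ are half planes. Half planes far enough inside them project to small neighbourhoods of punctures of $\Omega/G$, and so miss $GV$. Thus $GV$ lies in a strip, and $|w|^{-2}$ is integrable over the part of a strip where $|w|\ge1$. Exchanging $p$ and $q$ deals with $|w|\le1$. \qed

\head{Proposition 5.2.} {\sl With all circles oriented anticlockwise,}
\[
\sum_{n\ge1}\oint_{C_n}m_n(z)\,d\bar z=\oint_{C_0}z\,d\bar z=-2\pi i .
\]

\noindent{\bf Proof.} The three simple geodesics joining distinct punctures cut a triply punctured sphere into two ideal triangles. Lifting them gives the Farey tessellation of each $P_n$. Take the horoballs so small that lemma 1.1(b) holds for every $P_n$, and that each Farey edge meets only the horoballs at its ends.

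Let $Y=\hull-\bigcup\inter B_p$. Then $Y/G$ is a compact oriented 3-manifold. The boundary of $Y$ is made of three kinds of piece: the strips $\hull\cap\partial B_p$ with $p\in X$, the truncated planes $P_n\cap Y$, and the whole horospheres at rank 2 points. Triangulate $Y$ invariantly under $G$, with these pieces and the truncated Farey edges as subcomplexes.

Since $G$ acts freely, we can label the vertices equivariantly by points of $X$, as follows. A vertex on $\partial B_p$, with $p\in X$, is labelled $p$. Any other vertex on a Farey edge is labelled by one of the ends of that edge. The remaining orbits of vertices are labelled arbitrarily.

To an oriented edge with labels $p,q$ assign the number
\[
\omega(p,q)=\tfrac12(p'+q')(\bar q-\bar p).
\]
This changes sign with the orientation, so $\omega$ is a 1-cochain. For an oriented triangle $t$ with labels $p,q,r$,
\[
\omega(\partial t)=\tfrac12\bigl[(q'-p')(\bar r-\bar p)-(r'-p')(\bar q-\bar p)\bigr].
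\]
There are finitely many orbits of triangles, so lemma 5.1 and the Cauchy--Schwarz inequality give $\sum_t|\omega(\partial t)|<\infty$. The sum of $\omega(\partial t)$ over the four faces of a tetrahedron is zero. When we add over all tetrahedra the interior faces cancel, leaving
\begin{equation}\label{stokes}
\sum_{t\subset\partial Y}\omega(\partial t)=0 .
\end{equation}
We evaluate the contribution of each piece of $\partial Y$.

\smallskip
{\it Strips.} All labels on a strip agree, so it contributes zero.

\smallskip
{\it Planes.} Exhaust $P_n$ by ideal polygons, each a finite union of Farey triangles. The sum over one truncated polygon is the value of $\omega$ on its boundary. The horocyclic arcs contribute zero. Along the side from $p$ to $q$ the labels start at $p$, end at $q$ and take no other value, so this side contributes
\[
\omega(p,q)=\tfrac12\bigl(m_n(p)+m_n(q)\bigr)(\bar q-\bar p).
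\]
We thus obtain Riemann sums, with mesh tending to zero, for $\pm\oint_{C_n}m_n(z)\,d\bar z$. In the upper half space, $Y$ lies above the hemisphere $P_n$ if $n\ge1$, and below $P_0$. So the sign is the same for all $n\ge1$, and opposite for $n=0$.

\smallskip
{\it Horospheres.} Let $\xi$ be a rank 2 point, with stabiliser $\{\tau_v: v\in{\bf Z}^2\}$. Let $T$ be a sum of triangles of $\partial B_\xi$, one from each orbit of the stabiliser, and put $T_k=\sum_{\|v\|_\infty\le k}\tau_vT$. The contribution is $\lim\omega(\partial T_k)$. The chain $\partial T_k$ has $O(k)$ edges. Their labels are $\tau_vp,\tau_vq$, where $\|v\|_\infty=k-O(1)$ and $p,q$ lie in a fixed finite subset of $X$. In the coordinate $w=1/(z-\xi)$, such a $\tau_v$ is a translation of length comparable to $k$. Hence
\[
|\omega(\tau_vp,\tau_vq)|\le|\tau_vp-\tau_vq|
=\frac{|w(p)-w(q)|}{|w(\tau_vp)|\,|w(\tau_vq)|}=O(k^{-2}),
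\]
and the contribution is zero.

\smallskip
Equation (\ref{stokes}) is therefore the stated identity. \qed

\head{Proof of theorem III.} The circles $m_n(C_n)$ are distinct, since by lemma 1.1(a) their stabilisers are the distinct groups $\phi(F_{D_n})$. By proposition 4.1, those with $n\ge1$ bound distinct components of $\Omega'$, all inside the unit disc. Let $C_n$ have centre $a_n$ and radius $r_n$, and let $m_n(C_n)$ have centre $a_n'$ and radius $r_n'$. Comparing areas,
\[
\sum_{n\ge1}r_n^2\le1,\qquad\sum_{n\ge1}r_n'^{\,2}\le1 .
\]
For $z=a_n+r_ne^{i\theta}$ put $u_n=z-a_n$ and $v_n=m_n(z)-a_n'$. Then $|u_n|=r_n$, $|v_n|=r_n'$ and $d\bar z=-i\bar u_n\,d\theta$. Since $\oint a_n'\,d\bar z=0$, proposition 5.2 says that
\[
\sum_{n\ge1}\frac1{2\pi}\int_0^{2\pi}v_n\bar u_n\,d\theta=1 .
\]
Consequently
\[
\sum_{n\ge1}\frac1{2\pi}\int_0^{2\pi}|v_n-u_n|^2\,d\theta
=\sum_{n\ge1}r_n'^{\,2}+\sum_{n\ge1}r_n^2-2\le0 .
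\]
So $v_n=u_n$ for all $n\ge1$, and every $m_D$ is a translation.

By (\ref{equiv}), $\phi(g)=m_{gD_0}\,g$ for all $g\in G$. Using (\ref{equiv}) again, $gm_Dg^{-1}=m_{gD_0}^{-1}m_{gD}$ is a translation for all $g$ and $D$. It fixes $g(\infty)$, and we can choose $g$ with $g(\infty)\ne\infty$. Hence every $m_D$ is the identity, and so is $\phi$. \qed

\head{Remark.} When $\phi$ is the identity, proposition 5.2 reads $\sum_{n\ge1} r_n^2=1$. So the argument also recovers, for these groups, Ahlfors' theorem \cite{Ah} that $\Lambda$ has zero area.

\end{document}
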